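\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cut}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Counting accumulation points in subspaces of $\ell_\infty$]{Counting accumulation points\\ in closed subspaces of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leonetti, Russo, and Somaglia proved that the non-convergent bounded sequences with finitely many accumulation points do not form a spaceable subset of $\ell_\infty$. They also proved that, for $n\geq 2$, the bounded sequences having between $n$ and $n+d$ accumulation points form a set that is $(d+1)$-lineable but not $(d+2)$-lineable. We give a short proof of both theorems. The two negative assertions follow together from one application of Baire's theorem and a count of linear equations, and the positive one from a general position argument. We include brief proofs of the accompanying dense lineability and spaceability results, and we extend the negative assertions to cluster points along an arbitrary ideal.
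\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}
Let $M$ be a subset of a normed space $X$. Lineability theory asks how large a linear subspace of $M\cup\{0\}$ can be. One calls $M$ \emph{$\kappa$-lineable} if such a subspace can have dimension $\kappa$, \emph{densely lineable} in $X$ if it can be dense, and \emph{spaceable} if it can be closed and infinite-dimensional. The monograph \cite{ABPS} gives an account of the area.

The sets considered here are defined by counting accumulation points. Write $\mathrm{L}_x$ for the set of accumulation points of $x\in\ell_\infty$ and, for a cardinal $\kappa$, put
\begin{equation*}
    \mathrm{L}(\kappa)\coloneqq\{x\in\ell_\infty\colon |\mathrm{L}_x|=\kappa\}.
\end{equation*}
Building on work of Papathanasiou \cite{Papa}, whose argument gives the dense lineability of $\mathrm{L}(\mathfrak{c})$, Leonetti, Russo, and Somaglia \cite{LRS} showed that $\mathrm{L}(\omega)$ and $\mathrm{L}(\mathfrak{c})$ are both densely lineable and spaceable. Their main result is that the finite case behaves differently: $\bigcup_{2\leq k<\omega}\mathrm{L}(k)$ is densely lineable, but it is not spaceable \cite[Theorems 3.6 and 4.6]{LRS}. They derive the last assertion from a sharp finite-dimensional theorem: for $n\geq 2$, the largest dimension of a subspace of $\mathrm{L}(n)\cup\dots\cup\mathrm{L}(n+d)\cup\{0\}$ is $d+1$ \cite[Theorem 4.4]{LRS}. The subject was developed further in \cite{BG, FS, MP}; we are not aware of a second proof of these two theorems.

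In \cite{LRS}, the upper bound on the dimension is obtained by representing sequences as step functions modulo $c_0$, perturbing a basis, and matching the resulting partitions of $\omega$. Non-spaceability then needs the inductive construction of a series, and the lower bound needs a recursive construction of point configurations with a `many increments property'. The purpose of this note is to dispense with all these steps. We show directly (Proposition \ref{prop: dimension}) that if $Y\neq\{0\}$ is a closed subspace whose non-zero vectors have finitely many, but at least $n\geq2$, accumulation points, then
\begin{equation*}
    \dim Y\leq |\mathrm{L}_y|-n+1 \qquad\text{for some } y\in Y.
\end{equation*}
This inequality contains both the upper bound (Theorem \ref{thm: interval}) and non-spaceability (Theorem \ref{thm: not spaceable}). The idea is to count the limit functionals on $Y$ before counting the accumulation points of any particular vector. By Baire's theorem, a single vector separates countably many of these functionals, so there are only finitely many of them; what remains is linear algebra. For the lower bound, we choose a subspace that avoids finitely many given ones (Lemma \ref{lem: generic}).

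Several ingredients have appeared before. The description of $\mathrm{L}_x$ by ultrafilter limits is classical, and Bartoszewicz and G{\l}\k{a}b \cite{BG} used it to obtain positive results on these problems. That a generic linear combination separates the joint accumulation points of two sequences in $\bigcup_{k<\omega}\mathrm{L}(k)$ was observed by Menet and Papathanasiou \cite[Lemma 2.1]{MP}, and it is used for three sequences in \cite{FS}. Merging accumulation points by solving linear equations is the role of \cite[Lemma 4.1]{LRS}. Our contribution is to apply the separation argument to a whole closed subspace at once, with no bound on its dimension or on the number of accumulation points known in advance.

The proof of the two theorems occupies the first part of Section \ref{sec: spaceability} and depends only on Section \ref{sec: prelim}. In order to cover the whole picture described above, we also prove the dense lineability results (Theorem \ref{thm: dense}) and the spaceability of $\mathrm{L}(\omega)$ and $\mathrm{L}(\mathfrak{c})$ (Theorem \ref{thm: spaceable}); these two proofs stay close to known ones. No result of \cite{LRS} is used. Section \ref{sec: final} contains the extension to ideals.

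\section{Preliminaries}\label{sec: prelim}
Scalars are real, $\omega=\{0,1,\dots\}$, and $\mathfrak{c}=|\R|$. Subspaces are linear, and they are not assumed to be closed; $\dim$ is the algebraic dimension. We use Baire's theorem in the following form: \emph{a Banach space is not the union of countably many proper closed subspaces}.

A real number $\eta$ belongs to $\mathrm{L}_x$ when each of the sets $\{k\in\omega\colon |x(k)-\eta|<\e\}$, $\e>0$, is infinite. Thus $\mathrm{L}_x$ is non-empty and compact; in particular, it has cardinality $\mathfrak{c}$ if it is uncountable.

\begin{nota}
We denote by $\Phi$ the set of all functionals $x\mapsto\lim_{\mathcal{U}}x$ on $\ell_\infty$, where $\mathcal{U}$ is a free ultrafilter on $\omega$. These functionals are linear and have norm one.
\end{nota}

The sets $\{k\in\omega\colon |x(k)-\eta|<\e\}$ are nested. Hence they are all infinite if and only if some free ultrafilter contains them all. In other words (\emph{cf.}~\cite[Proposition 2]{BG}),
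\begin{equation}\label{eq: limits}
    \mathrm{L}_x=\{\varphi(x)\colon \varphi\in\Phi\}\qquad (x\in\ell_\infty).
\end{equation}

\section{Dense lineability}\label{sec: dense}
Each of the three sets in this section is a difference of two subspaces, so we begin with a criterion for such differences. It is a special case of \cite[Corollary 3.2]{LRS}, which goes back to \cite[Theorem 2.5]{BO}. The proof below replaces transfinite induction with the familiar device of perturbing by small, linearly independent vectors (\emph{cf.}~\cite{AGPS}).

\begin{lem}\label{lem: complement}
Let $Z$ be a subspace of a normed space $X$ with $\dim(X/Z)\geq\max\{\dim Z,\omega\}$. Then $X\setminus Z$ is densely lineable in $X$.
\end{lem}

\begin{proof}
Write $X=F\oplus Z$ algebraically and let $(z_i)_{i\in I}$ be a basis of $Z$. By assumption, $F$ contains a linearly independent family $(f_{i,k})_{(i,k)\in I\times\omega}$, which we rescale so that $\|f_{i,k}\|=2^{-k}$. Take a linear map $T\colon F\to Z$ with $Tf_{i,k}=z_i$ and put $V\coloneqq\{f+Tf\colon f\in F\}$. Then $X=V\oplus Z$. Moreover, $z_i=\lim_k(f_{i,k}+z_i)\in\overline{V}$ for every $i$. Hence $\overline{V}\supseteq V+Z=X$.
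\end{proof}

To compute codimensions we use an almost disjoint family, as in \cite{MP, Papa}.

\begin{thm}\label{thm: dense}
The sets $\bigcup_{2\leq k<\omega}\mathrm{L}(k)$, $\mathrm{L}(\omega)$, and $\mathrm{L}(\mathfrak{c})$ are densely lineable in $\ell_\infty$.
\end{thm}

\begin{proof}
These sets are $X_i\setminus X_{i-1}$ for $i=1,2,3$, where
\begin{equation*}
    X_0\coloneqq\mathrm{L}(1),\qquad X_1\coloneqq\bigcup_{\kappa<\omega}\mathrm{L}(\kappa),\qquad X_2\coloneqq\bigcup_{\kappa\leq\omega}\mathrm{L}(\kappa),\qquad X_3\coloneqq\ell_\infty.
\end{equation*}
By \eqref{eq: limits}, each $X_i$ is a subspace. Also, $X_1$ is dense in $\ell_\infty$, as it contains the sequences with finite range. Since $|\ell_\infty|=\mathfrak{c}$, Lemma \ref{lem: complement} reduces the theorem to the inequalities $\dim(X_i/X_{i-1})\geq\mathfrak{c}$.

Let $(A_t)_{t\in\R}$ be infinite subsets of $\omega$ with pairwise finite intersections (identify $\omega$ with $\mathbb{Q}$ and let $A_t$ be the range of an injective rational sequence tending to $t$). Fix $i$ and $u\in X_i\setminus X_{i-1}$; when $i=1$, choose $u$ with values in $\{1,2\}$. Let $u_t$ equal $u(k)$ at the $k$-th element of $A_t$ and vanish off $A_t$. Consider $x=\sum_{t\in S}a_tu_t$, where $S\neq\emptyset$ is finite and all $a_t\neq0$. The sets $A_t$, $t\in S$, are disjoint after removing finitely many integers. Their union is co-infinite, since it has finite intersection with $A_s$ for $s\notin S$. Therefore
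\begin{equation*}
    \mathrm{L}_x=\{0\}\cup\bigcup_{t\in S}a_t\mathrm{L}_u,
\end{equation*}
and so $x\in X_i\setminus X_{i-1}$. Thus the vectors $u_t\in X_i$ are linearly independent modulo $X_{i-1}$.
\end{proof}

\section{Spaceability}\label{sec: spaceability}
We come to the main argument. The next proposition gives both negative results, and the lemma after it shows that the estimate is sharp.

\begin{prop}\label{prop: dimension}
Let $n\geq2$ and let $Y\neq\{0\}$ be a closed subspace of $\ell_\infty$ such that $n\leq|\mathrm{L}_x|<\omega$ for every non-zero $x\in Y$. Then there is $y\in Y$ with
\begin{equation*}
    \dim Y\leq|\mathrm{L}_y|-n+1.
\end{equation*}
\end{prop}

\begin{proof}
Let $K\coloneqq\{\varphi\cut_Y\colon\varphi\in\Phi\}\subseteq Y^*$ and let $D\subseteq K$ be at most countable. For distinct $\varphi,\psi\in D$, the kernel of $\varphi-\psi$ is a proper closed subspace of $Y$. By Baire's theorem, some $y\in Y$ lies in none of these kernels. By \eqref{eq: limits}, the map $\varphi\mapsto\varphi(y)$ is then an injection of $D$ into the finite set $\mathrm{L}_y$. So $K$ has no countably infinite subset, that is, $K$ is finite. Taking $D=K$, we get $y\in Y$ with $|\mathrm{L}_y|=|K|$.

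Write $K=\{\varphi_1,\dots,\varphi_N\}$ with $N=|\mathrm{L}_y|$. Since $Y\neq\{0\}$, \eqref{eq: limits} gives $N\geq n$. If $x\in Y$ solves the $N-n+1$ homogeneous linear equations
\begin{equation*}
    \varphi_j(x)=\varphi_1(x)\qquad(j=n,\dots,N),
\end{equation*}
then $\mathrm{L}_x=\{\varphi_1(x),\dots,\varphi_{n-1}(x)\}$ has fewer than $n$ elements, whence $x=0$. Consequently, $\dim Y\leq N-n+1$.
\end{proof}

\begin{lem}\label{lem: generic}
For $n\geq2$ and $d\in\omega$, there is a subspace $W$ of $\R^{n+d}$ with $\dim W\geq d+1$ in which every non-zero vector has at least $n$ distinct coordinates.
\end{lem}

\begin{proof}
For each partition of $\{1,\dots,n+d\}$ into at most $n-1$ blocks, consider the subspace of vectors that are constant on every block. These subspaces $E_1,\dots,E_r$ have dimension at most $n-1$, and their union is the set of vectors with fewer than $n$ distinct coordinates. Let $W$ have the largest dimension among the subspaces that meet every $E_i$ only in $0$. If $\dim W\leq d$, then all the subspaces $W+E_i$ are proper, so some vector $v$ lies in none of them. But then $W+\R v$ is larger than $W$ and still meets every $E_i$ only in $0$, a contradiction.
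\end{proof}

Theorems 4.4 and 4.6 of \cite{LRS} follow at once.

\begin{thm}\label{thm: interval}
For $n\geq2$ and $d\in\omega$, the set $\bigcup_{n\leq k\leq n+d}\mathrm{L}(k)$ is $(d+1)$-lineable and is not $(d+2)$-lineable.
\end{thm}

\begin{proof}
Extend the vectors of the space $W$ of Lemma \ref{lem: generic} to sequences of period $n+d$. This is a linear injection, and the accumulation points of the extension of $w$ are the coordinates of $w$. For $w\neq0$, their number is between $n$ and $n+d$, which proves the first assertion. For the second, finite-dimensional subspaces are closed, so Proposition \ref{prop: dimension} bounds the dimension by $(n+d)-n+1=d+1$.
\end{proof}

\begin{thm}\label{thm: not spaceable}
Every closed subspace of $\ell_\infty$ contained in $\bigcup_{2\leq k<\omega}\mathrm{L}(k)\cup\{0\}$ is finite-dimensional. That is, $\bigcup_{2\leq k<\omega}\mathrm{L}(k)$ is not spaceable.
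\end{thm}

\begin{proof}
Apply Proposition \ref{prop: dimension} with $n=2$.
\end{proof}

For completeness, we close the section with the case of infinitely many accumulation points. The construction is that of \cite[Theorem 4.7]{LRS}, written on $\omega\times\omega$.

\begin{thm}\label{thm: spaceable}
There are isometric copies of $c_0$ in $\mathrm{L}(\omega)\cup\{0\}$ and of $\ell_\infty$ in $\mathrm{L}(\mathfrak{c})\cup\{0\}$. In particular, $\mathrm{L}(\omega)$ and $\mathrm{L}(\mathfrak{c})$ are spaceable.
\end{thm}

\begin{proof}
Identify $\omega$ with $\omega\times\omega$. For a unit vector $u\in\ell_\infty$, the formula $(T\alpha)(i,j)\coloneqq\alpha(i)u(j)$ defines a linear isometry $T$ of $\ell_\infty$ into itself, and $\mathrm{L}_{T\alpha}\supseteq\alpha(i)\mathrm{L}_u$ for every $i$. If $u$ enumerates $\mathbb{Q}\cap[0,1]$, it follows that $T\alpha\in\mathrm{L}(\mathfrak{c})$ for all $\alpha\neq0$.

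Now let $u$ have range $\{2^{-k}\colon k\in\omega\}$, each value being taken infinitely often, and let $0\neq\alpha\in c_0$. Then $\mathrm{L}_{T\alpha}$ is infinite. It is also countable, because $T\alpha$ takes only finitely many values outside each neighbourhood of $0$.
\end{proof}

\section{Final remarks}\label{sec: final}
The proof of Proposition \ref{prop: dimension} uses only the completeness of $Y$ and a representation of the form \eqref{eq: limits} by continuous linear functionals. We record two consequences of this.

\subsection{Ideal convergence}
Let $\mathcal{I}$ be a proper ideal on $\omega$ containing the finite sets. A real number $\eta$ is an \emph{$\mathcal{I}$-cluster point} of $x\in\ell_\infty$ if none of the sets $\{k\in\omega\colon|x(k)-\eta|<\e\}$, $\e>0$, belongs to $\mathcal{I}$. Let $\Gamma(\mathcal{I},\kappa)$ be the set of bounded sequences with exactly $\kappa$ such points. The positive results in Theorems \ref{thm: dense} and \ref{thm: spaceable} are extended in \cite[\S~6.1]{LRS} to a large class of ideals. The negative ones hold for all ideals.

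\begin{thm}
The set $\bigcup_{2\leq k<\omega}\Gamma(\mathcal{I},k)$ is not spaceable. For $n\geq2$ and $d\in\omega$, the set $\bigcup_{n\leq k\leq n+d}\Gamma(\mathcal{I},k)$ is not $(d+2)$-lineable, and it is $(d+1)$-lineable if and only if $\omega$ can be partitioned into $n+d$ sets not in $\mathcal{I}$.
\end{thm}

\begin{proof}
A nested family of sets is contained in an ultrafilter disjoint from $\mathcal{I}$ if and only if none of its members is in $\mathcal{I}$. So \eqref{eq: limits} holds for $\mathcal{I}$-cluster points if $\Phi$ is defined using only such ultrafilters. Hence Proposition \ref{prop: dimension} holds as well, and both negative assertions follow.

If $B_1,\dots,B_{n+d}\notin\mathcal{I}$ partition $\omega$, send each vector $w$ of the space in Lemma \ref{lem: generic} to the sequence equal to $w(j)$ on $B_j$. Its $\mathcal{I}$-cluster points are the coordinates of $w$, which gives $(d+1)$-lineability. Conversely, by Proposition \ref{prop: dimension}, $(d+1)$-lineability yields a vector $y$ with $n+d$ distinct $\mathcal{I}$-cluster points. The preimages under $y$ of disjoint neighbourhoods of these points are disjoint sets not in $\mathcal{I}$, and one of them can be enlarged to obtain a partition.
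\end{proof}

\subsection{Avoiding ultrafilters}
In Section \ref{sec: spaceability}, ultrafilters are only a convenience. Theorems \ref{thm: interval} and \ref{thm: not spaceable} need Proposition \ref{prop: dimension} only for separable $Y$. In that case one can let $K$ consist of the functionals $x\mapsto\lim_j x(k_j)$ on $Y$, where $(k_j)$ is any strictly increasing sequence along which all vectors of $Y$ converge. By a diagonal argument over a countable dense subset of $Y$, every strictly increasing sequence of indices has a subsequence of this kind. Hence $\mathrm{L}_x=\{\varphi(x)\colon\varphi\in K\}$ for all $x\in Y$, and the proof is unchanged.

\begin{thebibliography}{9}

\bibitem{ABPS}
R.M. Aron, L.~Bernal-Gonz\'alez, D.M. Pellegrino, and J.B. Seoane-Sep\'ulveda, \emph{Lineability: the search for linearity in mathematics}, CRC Press, Boca Raton, FL, 2016.

\bibitem{AGPS}
R.M. Aron, F.J. Garc\'ia-Pacheco, D.~P\'erez-Garc\'ia, and J.B. Seoane-Sep\'ulveda, \emph{On dense-lineability of sets of functions on $\mathbb{R}$}, Topology \textbf{48} (2009), 149--156.

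\bibitem{BG}
A.~Bartoszewicz and S.~G{\l}\k{a}b, \emph{Lineability of functions in $C(K)$ with specified range}, arXiv:2311.11414.

\bibitem{BO}
L.~Bernal-Gonz\'alez and M.~Ord\'o\~nez Cabrera, \emph{Lineability criteria, with applications}, J. Funct. Anal. \textbf{266} (2014), no.~6, 3997--4025.

\bibitem{FS}
A.~Fovelle and J.B. Seoane-Sep\'ulveda, \emph{Bounded sequences having an even number of accumulation points}, arXiv:2511.08760.

\bibitem{LRS}
P.~Leonetti, T.~Russo, and J.~Somaglia, \emph{Dense lineability and spaceability in certain subsets of $\ell_\infty$}, Bull. Lond. Math. Soc. \textbf{55} (2023), no.~5, 2283--2303.

\bibitem{MP}
Q.~Menet and D.~Papathanasiou, \emph{Structure of sets of bounded sequences with a prescribed number of accumulation points}, Proc. Amer. Math. Soc. \textbf{152} (2024), no.~4, 1517--1529.

\bibitem{Papa}
D.~Papathanasiou, \emph{Dense lineability and algebrability of $\ell_\infty\setminus c_0$}, Proc. Amer. Math. Soc. \textbf{150} (2022), no.~3, 991--996.

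\end{thebibliography}
\end{document}
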